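\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Polar Coding for Entanglement Distillation with Constant Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hashing and breeding protocols distill entanglement from $N$ copies of a Bell-diagonal state by identifying the unknown Bell labels, at the price of one ebit per parity check. No efficient decoder is known for their random checks, and the guarantees known for efficient substitutes leave a loss larger than $\sqrt N$. We show that two-way communication removes this loss. We give (i) a deterministic, nearly linear time algorithm that identifies an i.i.d.\ error pattern with adaptive parity checks, whose number exceeds the information content of the pattern by an amount that depends on the failure probability but not on $N$; (ii) a Clifford protocol of nearly linear size that distills entanglement with the same constant redundancy from every Bell-diagonal state with rational eigenvalues and entropy in $(0,1)$; and (iii) a polynomial-time protocol for dephased pairs whose yield is within $O(\log N)$ ebits of the best LOCC protocol. The schemes extract multiplication triples from the noise and use them to compress the unpolarized bits of a polar code. We also apply them to information reconciliation. To our knowledge, these are the first efficient protocols that attain the optimal second-order yield for dephased pairs.
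\end{abstract}

\section{Introduction}
Entanglement distillation converts noisy shared pairs into perfect Bell pairs, or ebits, by local operations and classical communication (LOCC). For Bell-diagonal states, the breeding and hashing protocols \cite{BBPSSW,BDSW} reduce this task to a classical one. Each of the $N$ pairs is in one of four Bell states, a parity check on the sequence $E$ of labels costs one ebit, and all pairs can be corrected once $E$ is known. Random checks yield about $N(1-H)$ ebits, where $H$ is the entropy of a label. This rate is optimal for dephased pairs \cite{Rains}. For the corresponding channel, the optimal yield at fidelity $1-\varepsilon$ is known to be \cite{TBR}
\begin{equation}\label{eq:tbr}
N(1-H)+\sqrt{NV}\,\Phi^{-1}(\varepsilon)+\tfrac12\log N+O(1),
\end{equation}
where $V$ is the variance of the information content of a label and $\Phi$ is the standard normal distribution function.

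These results place no limit on computation. Quantum polar codes reach the rate $1-H$ efficiently \cite{RDR,RSDR}, and efficient protocols for other families of states have recently been obtained at the level of rates \cite{URTL,MPPR}. At finite length, however, polar codes waste the indices that have not yet polarized. These number $N^{1-\gamma}$ for some $\gamma>0$ \cite{GX,HAU}, and even for classical channels, large kernels only bring the guarantee down to $N^{1/2+o(1)}$ \cite{GRY,WD}. This still exceeds the whole second term of \eqref{eq:tbr}. Whether an efficient protocol can attain that term has, as far as we know, remained open, even with two-way communication.

This paper settles the two-way case and reduces the loss well below $\sqrt N$. Let $\imath(E)$ be the logarithm of the inverse probability of the actual label sequence, and let $\delta$ be the failure probability. For an absolute constant $c$, we obtain the following.
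\begin{itemize}
\item An i.i.d.\ error pattern can be identified in nearly linear time with $\imath(E)+O(\log^c(1/\delta))$ adaptive parity checks (Theorem~\ref{th:query}). For fixed $\delta$, this is optimal up to an additive constant.
\item Bell-diagonal states yield $N-\imath(E)-O(\log^c(1/\delta))$ ebits with nearly linearly many Clifford gates and no initial entanglement (Theorem~\ref{th:distill}).
\item Dephased pairs yield \eqref{eq:tbr} up to $O(\log N)$ in polynomial time (Theorem~\ref{th:deph}).
\end{itemize}

The difficulty is that a parity check costs a whole bit even when its outcome is biased. A nonlinear compressor would avoid this waste, but only linear functions of $E$ can be measured. We show that the noise itself contains triples of linear functions $(u,v,w)$ with $w=uv$. With such triples, any circuit can be evaluated on unknown bits through checks that reveal only information which had to be learned anyway. We run an entropy coder in this way on the unpolarized bits.

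Several ingredients are known. Multiplication triples are due to Beaver \cite{Beaver}, and noise has long served as a resource for secure computation \cite{CK}. Our triples are purified by advantage distillation \cite{Maurer}. Our entropy coder is a form of bits-back coding \cite{FH,Duda}. The split of a polarized source \cite{Arikan} into nearly uniform, nearly deterministic and remaining indices, with each block supplying the resource that the next block spends on its remaining indices, appears in \cite{CBA}, where the resource is a secret key. The closest distillation protocols are the adaptive breeding protocols of \cite{VV,HDD}, and we recycle ebits over growing blocks as in \cite{VV}. Those protocols improve the first-order rate for states of rank at least three, but they address neither decoding complexity nor second-order terms. We do not improve first-order rates, so our distillation protocols are optimal among all LOCC protocols only for rank two.

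Section~\ref{sec:problem} states the problem. Section~\ref{sec:query} treats adaptive parity checks, Section~\ref{sec:bell} Bell-diagonal states, and Section~\ref{sec:deph} dephased pairs. Section~\ref{sec:qkd} applies the results to information reconciliation.

\section{Distillation and Parity Queries}\label{sec:problem}
Logarithms are to base two. For $n=2^t$, let $G_n\triangleq\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes t}$. Fix $d\ge1$ and a distribution $P$ on $\F^d$ that has rational probabilities and is not uniform on its support. Let $E\triangleq(E_1,\dots,E_N)$ be i.i.d.\ with law $P$, and set
\[
\imath(E)\triangleq\sum_{i=1}^N\log\frac1{P(E_i)} .
\]
Each term has mean $H$ and variance $V>0$. Implied constants may depend on $P$ and on parameters declared fixed, but never on $N$ or $\delta$. A cost is \emph{nearly linear} if it is $N\log^{O(1)}(N/\delta)$.

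\begin{defn}
A \emph{form} is an affine function over $\F$ of the bits of $E$. Its \emph{weight} is the number of bits on which it depends. A \emph{query strategy} adaptively chooses forms, receives their values, and outputs an estimate $\widehat E$ of $E$. We write $Q$ for the number of queries. The \emph{redundancy} is $Q-\imath(E)$.
\end{defn}

For $d=2$, let $\psi_e$, $e\in\F^2$, denote the four Bell states, with $\psi_{00}$ the ebit. The state $\rho\triangleq\sum_eP(e)\psi_e$ is \emph{Bell-diagonal}, and $\rho^{\otimes N}$ is the average of $\psi_E\triangleq\psi_{E_1}\otimes\dots\otimes\psi_{E_N}$.

\begin{defn}
A \emph{Clifford protocol} for Alice and Bob consists of local Clifford gates, local ancillas in the state $|0\rangle$, local Pauli measurements, classical computation and two-way classical communication. Its \emph{cost} counts all gates, measurements and classical bit operations.
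\end{defn}

The two notions are linked by the basic step of breeding.

\begin{lem}[\cite{BBPSSW,VV}]\label{lem:breed}
If Alice and Bob hold $\psi_E$ and one further ebit, they can learn any form of weight $k$ with a Clifford protocol that has $O(k+1)$ gates, consumes the ebit, and leaves $\psi_E$ unchanged.
\end{lem}

\section{Model 1: Adaptive Parity Queries}\label{sec:query}

\subsection{Query model}
The following standard bound holds regardless of complexity.

\begin{prop}\label{prop:kraft}
Every query strategy satisfies, for all $r\ge0$,
\[
\Prb[\widehat E=E,\ Q\le\imath(E)-r]\le2^{-r}.
\]
\end{prop}
\begin{proof}
Fix the randomness of the strategy. The answer strings of the correctly identified sequences $e$ form a prefix code, so $\sum_e2^{-Q(e)}\le1$ over these $e$. Each $e$ in the event has probability at most $2^{-r}2^{-Q(e)}$.
\end{proof}

By the Berry--Esseen theorem, a non-adaptive strategy with fixed error probability $\delta$ therefore needs $NH+\sqrt{NV}\,\Phi^{-1}(1-\delta)-O(\log N)$ queries. In contrast, random queries with a stopping rule achieve redundancy $\log(1/\delta)+O(1)$, as in variable-length coding \cite{PPV}. The stopping rule, however, involves a search over exponentially many sequences.

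\subsection{Polar coding scheme}\label{sec:scheme}
Choose two points of the support of $P$ with different probabilities. After an affine change of coordinates, the likelier one is $0$ and the other is $(0,\dots,0,1)$. Given that its first $d-1$ coordinates vanish, the last coordinate of a symbol is then Bernoulli with some parameter $p\in(0,1/2)$. Set $\lambda\triangleq p/(1-p)<1$.

Fix $\theta\in(0,1/2]$ and let $\delta\in(0,1/2]$. Let $\beta,\gamma$ be the absolute constants of Lemma~\ref{lem:polar} below, and let $\kappa\triangleq\lceil\max(8/\gamma,2/\beta)\rceil$. For a large constant $A=A(P,\theta)$, define
\begin{align*}
B_0&\triangleq\lceil A\log^{4\kappa}(1/\delta)\rceil,& B_{g+1}&\triangleq\lfloor(1+\theta)B_g\rfloor,\\
\ell_g&\triangleq\lceil\log(B_g^3/\delta)\rceil,&\eta_g&\triangleq2^{-\ell_g},\qquad m_g\triangleq\ell_g+3 .
\end{align*}
Let $n_g$ be the least power of two with $n_g\ge\ell_g^\kappa$, and let $J_g$ be the least integer $J\ge0$ with $\lambda^{2^{J+1}}\le\eta_g$. The symbols of $E$ are divided into Blocks $0,1,\dots,G$. Block $g$ has $B_g$ symbols, except that Block $G$ may be shorter. We drop the index $g$ when the block is clear.

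The scheme is specified by Algorithms~\ref{alg:block}--\ref{alg:merge} and uses the following objects.
\begin{itemize}
\item A \emph{triple} consists of three forms $(u,v,w)$. It is \emph{valid} if $w=uv$ on the actual sequence $E$. Valid triples allow us to evaluate Boolean circuits on forms whose values are unknown (Lemma~\ref{lem:beaver}). The circuits of Block $g$ use the triples made in Block $g-1$, each at most once.
\item A \emph{register} is a pair $(Y,M)$, where $M$ is a known integer and $Y\in\{0,\dots,M-1\}$ is an unknown integer whose binary digits are given as forms.
\item To \emph{disclose} a collection of vectors of forms, we proceed one coordinate at a time. We sort the vectors into lists according to the values already disclosed about them in the current step of Algorithm~\ref{alg:block}, and apply Algorithm~\ref{alg:list} to each list. Each list is i.i.d.\ with a known parameter (Lemma~\ref{lem:ref}).
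\end{itemize}

Algorithm~\ref{alg:list} applies a short polar transform. Most transformed bits are nearly uniform and are queried, or nearly deterministic and are inferred. Each remaining bit $s$ is sent to Algorithm~\ref{alg:open}, which combines it with unknown uniform bits into a nearly uniform integer $D$ that determines $s$. The part of the unknown bits that $D$ does not reveal is stored in a register. Algorithm~\ref{alg:merge} combines registers, so that only one is rounded to a whole number of bits at the end.

\begin{algorithm}[t]
\caption{Processing of Block $g$}\label{alg:block}
\begin{algorithmic}[1]
\STATE If $g<G$, reserve the first $\lfloor\theta B\rfloor$ symbols. Disclose all unreserved symbols. If $g=G$, go to step 6.
\STATE Disclose the first $d-1$ coordinates of each reserved symbol. If they are not all zero, disclose its last coordinate.
\STATE Group the undisclosed bits into quadruples and disclose the at most three bits left over. Disclose the parity of each quadruple. If it is even, disclose the first three bits. If it is odd, keep the first three bits as a \emph{candidate} $X\in\F^3$.
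\STATE Repeat $J$ times: pair the candidates and disclose the unpaired one, if any. For each pair $(X,X')$, disclose $X+X'$. If the sum is zero, keep only $X$ as a candidate. Otherwise disclose $X$ and keep neither.
\STATE Turn each candidate $X=(X^1,X^2,X^3)$ into the triple $(u,v,w)\triangleq(X^1+X^3,\,X^2+X^3,\,X^3)$.
\STATE If $g\ge1$, merge all registers, including the one carried from Block $g-1$, along a balanced binary tree with Algorithm~\ref{alg:merge}. Then query $u$ and $v$ for every unused triple of Block $g-1$.
\STATE If $g=G$ and a register $(Y,M)$ remains, query the $\lceil\log M\rceil$ low digits of $Y$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Disclosure of a list in Block $g$}\label{alg:list}
\begin{algorithmic}[1]
\REQUIRE A list of forms, i.i.d.\ with a known parameter.
\STATE If $g=0$, query every form and return.
\STATE Cut the list into words of length $n$ and fewer than $n$ words of length one.
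\FOR{each word $W$, in parallel}
\STATE $U\leftarrow WG_{|W|}$, as a vector of forms.
\FOR{$i=1$ to $|W|$}
\STATE Compute $\pi_i\triangleq\Prb[U^i=1\mid U^{1:i-1}]$ by successive cancellation \cite{Arikan}.
\IF{$\min(\pi_i,1-\pi_i)\le\eta$}
\STATE $U^i$ is \emph{determined}: assign it its likelier value.
\ELSIF{$|1-2\pi_i|\le\eta$}
\STATE $U^i$ is \emph{fair}: query it.
\ELSE
\STATE $U^i$ is \emph{intermediate}: apply Algorithm~\ref{alg:open}.
\ENDIF
\ENDFOR
\STATE Recover $W$ from $U$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Opening of an intermediate bit}\label{alg:open}
\begin{algorithmic}[1]
\REQUIRE A form $s$ with conditional probabilities $q_0,q_1>0$.
\STATE $R_x\leftarrow\lceil(2^m-2)q_x\rceil$ for $x\in\{0,1\}$, so that $R_0+R_1\le2^m$.
\STATE Take $m$ unused triples. Let $Y$ be the integer whose $2m$ digits are their forms $u$ and $v$.
\STATE Evaluate a circuit for the integers\\ $D\triangleq sR_0+(Y\bmod R_s)$ and $Y'\triangleq\lfloor Y/R_s\rfloor$.
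\STATE Query the $m$ digits of $D$. Then $s=1$ if and only if $D\ge R_0$.
\STATE Create the register $(Y',\lceil2^{2m}/R_s\rceil)$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Merging of two registers}\label{alg:merge}
\begin{algorithmic}[1]
\REQUIRE $(Y_1,M_1)$ and $(Y_2,M_2)$ with $M_1,M_2\le2^{2m}$.
\STATE Evaluate a circuit for $Y\triangleq Y_1+M_1Y_2$.
\STATE $j\leftarrow\max(0,\lceil\log(M_1M_2)\rceil-2m)$.
\STATE Query the $j$ low digits of $Y$.
\STATE Replace both registers by $(\lfloor Y/2^j\rfloor,\lceil M_1M_2/2^j\rceil)$.
\end{algorithmic}
\end{algorithm}

After Block $G$, the strategy recovers $E$ by back-substitution, as described in Section~\ref{sec:rel}. It halts with failure if it runs out of triples or meets a value that is impossible under its model.

\begin{rem}
Every query is linear. The only source of nonlinearity is that the candidates concentrate on $\{000,100,010,001\}$, which is not an affine subspace. Producing one triple takes many biased disclosures, but these also pass through Algorithm~\ref{alg:list}. This is why a block can produce more triples than the next one consumes.
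\end{rem}

\begin{thm}\label{th:query}
There is an absolute constant $c$ such that, for all $N$ and $\delta\in(0,1/2]$, the deterministic strategy above satisfies
\[
\widehat E=E\quad\text{and}\quad Q\le\imath(E)+O\big(\log^c(1/\delta)\big)
\]
with probability at least $1-\delta$. It runs in nearly linear time. The number of rounds of queries and the weight of every query are $\log^{O(1)}(N/\delta)$.
\end{thm}
\begin{proof}
See Section~\ref{sec:analysis}. One may take $c=4\kappa+3$ throughout the paper.
\end{proof}

\subsection{Analysis of the scheme: proof of Theorem~\ref{th:query}}\label{sec:analysis}
The $B_g$ grow geometrically and $\eta_g\le\delta B_g^{-3}$. By taking $A$ large, we may therefore assume that every $\ell_g$ exceeds any prescribed constant and that
\begin{equation}\label{eq:param}
B_g\ge n_g^4\ \text{ for all }g,\qquad 4(d+3)\sum_gB_g\eta_g\le\delta .
\end{equation}
Note also that $2^{J_g}=O(\ell_g)$.

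\subsubsection{Preliminary results}
We need fast polarization at both ends, uniformly over the source.

\begin{lem}\label{lem:polar}
There are absolute constants $\beta,\gamma\in(0,1)$ and $C_0$ with the following property. Let $W$ consist of $n=2^t$ i.i.d.\ bits, let $U\triangleq WG_n$ and $\pi_i\triangleq\Prb[U^i=1\mid U^{1:i-1}]$, and set
\[
Z_i\triangleq\Ex\big[2\sqrt{\pi_i(1-\pi_i)}\big],\qquad T_i\triangleq\Ex|1-2\pi_i| .
\]
Then at most $C_0n^{1-\gamma}$ indices satisfy $\min(Z_i,T_i)>2^{-n^\beta}$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:polar}.
\end{proof}

\begin{lem}[after \cite{Beaver}]\label{lem:beaver}
Consider a circuit of XOR, NOT and $k$ AND gates whose inputs are forms. Given $k$ valid triples, $2k$ queries produce, for every wire, a form that equals the value of that wire. If the values of the inputs become known later, so do the values of the $k$ triples.
\end{lem}
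\begin{proof}
XOR and NOT gates map forms to forms. For an AND gate with inputs $x,y$, take a triple and query $\bar x\triangleq x+u$ and $\bar y\triangleq y+v$. Then
\begin{equation}\label{eq:and}
xy=\bar x\bar y+\bar x v+\bar y u+w,
\end{equation}
which is a form because $\bar x$ and $\bar y$ are known. Once $x$ and $y$ are known, $u=\bar x+x$, $v=\bar y+y$ and $w=uv$.
\end{proof}

By convention, every output of a circuit is passed through a final AND gate with itself. By \eqref{eq:and}, each digit of a register is then an affine function of a single triple. With schoolbook arithmetic, one call to Algorithm~\ref{alg:open} or~\ref{alg:merge} uses $O(m^2)$ triples. Both algorithms return a register with $M\le2^{2m}$, and $m_g$ is nondecreasing, so the requirement of Algorithm~\ref{alg:merge} always holds.

\subsubsection{Reference run}
The \emph{reference run} executes steps 1--5 of Algorithm~\ref{alg:block}, and Algorithm~\ref{alg:list}, with every disclosed bit set to its true value. It evaluates no circuits, and in each block it is a function of the symbols of that block. All probability estimates below concern this run.

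\begin{lem}\label{lem:ref}
In each block of the reference run, the following hold.
\begin{enumerate}
\item Given all earlier disclosures, each list is i.i.d.\ with a known rational parameter. There are $O(J+1)$ lists, with at most $dB$ bits in total.
\item After $j$ repetitions of step 4, and given all disclosures, the candidates are i.i.d.\ with a law $\mu_j$, where $\mu_j(x)$ is proportional to $1$ if $x$ has Hamming weight at most one, and to $\lambda^{2^{j+1}}$ otherwise.
\item The disclosed bits and the final candidates determine the symbols of the block.
\end{enumerate}
\end{lem}
\begin{proof}
Each step starts from conditionally i.i.d.\ objects (symbols, quadruples or pairs) and discloses a function of each object separately. This preserves independence, and objects with equal disclosed values have equal laws. Each step, or repetition of step 4, creates $O(1)$ lists.

An odd quadruple has weight one or three, and a pattern of weight three is $\lambda^2$ times as likely as a pattern of weight one. The weight is one exactly when the first three bits have weight at most one. This gives $\mu_0$. Given $X+X'=0$, the law of $X$ is proportional to $\mu_{j-1}^2$, which gives $\mu_j$.

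Finally, a quadruple is equivalent to its parity and its first three bits, and a pair is equivalent to $(X+X',X)$. This proves the third claim and the bound $dB$.
\end{proof}

For a disclosed bit $U^i$ with $g\ge1$, let $\imath(U^i)$ be the logarithm of the inverse conditional probability of its value, as computed in Algorithm~\ref{alg:list}. For the listed bits of Block $0$, define $\imath$ in the same way without the transform. Distinct words of a list are independent. Hence, if $E[g]$ denotes Block $g$, the chain rule and Lemma~\ref{lem:ref} give
\begin{equation}\label{eq:chain}
\imath(E[g])=\sum_{\text{disclosed }U}\imath(U)+\sum_{\text{final }X}\log\frac1{\mu_J(X)} .
\end{equation}

Let $\mathcal G$ be the event that, in every block,
\begin{itemize}
\item[(a)] every determined bit takes its likelier value;
\item[(b)] every final candidate has weight at most one;
\item[(c)] there are at least $c_1B/\ell^5$ final candidates, if $g<G$;
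\item[(d)] there are at most $c_2Bn^{-\gamma}$ intermediate bits.
\end{itemize}
The constants $c_1,c_2>0$ are fixed below and do not depend on $A$. In a given block, (a) fails with probability at most $dB\eta$. By the choice of $J$, (b) fails with probability at most $B\eta$. The candidates $000,100,010,001$ give the triples $000,100,010,111$, so under (b) all triples are valid.

\subsubsection{Supply of triples}
By the Chernoff bound, step 3 produces $\Omega(B)$ candidates except with probability $e^{-\Omega(B)}$. Two independent candidates are equal with probability at least $1/8$. A repetition of step 4 that starts with $k$ candidates therefore keeps at least $k/32$ of them, except with probability $e^{-\Omega(k)}$. Since $32^J=O(\ell^5)$, condition (c) holds for a suitable $c_1$ except with probability $(J+1)e^{-\Omega(B/\ell^5)}$. By \eqref{eq:param}, this is at most $\eta$.

\subsubsection{Demand for triples}
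An intermediate bit has both $2\sqrt{\pi_i(1-\pi_i)}>\eta$ and $|1-2\pi_i|>\eta$. By Markov's inequality, index $i$ of a word is intermediate with probability at most $\min(Z_i,T_i)/\eta$. We have $n^\beta\ge\ell^2$. By Lemma~\ref{lem:polar}, given the words that precede it, a word of length $n$ thus has on average at most
\[
C_0n^{1-\gamma}+n2^{\ell-\ell^2}\le(C_0+1)n^{1-\gamma}
\]
intermediate bits. There are at most $dB/n$ such words, and each contributes at most $n$. By the Azuma--Hoeffding inequality, their total exceeds $(d(C_0+1)+1)Bn^{-\gamma}$ with probability at most
\[
\exp\Big(-\frac{2B}{dn^{1+2\gamma}}\Big)\le e^{-2n/d}\le\eta .
\]
The words of length one number $O(n\ell)=O(Bn^{-\gamma})$. Hence (d) holds for a suitable $c_2$ except with probability $\eta$. Summing over the blocks and using \eqref{eq:param}, we obtain
\begin{equation}\label{eq:good}
\Prb[\mathcal G]\ge1-\delta/4 .
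\end{equation}

A block performs at most one merge per intermediate bit. On $\mathcal G$, and because $n_g^\gamma\ge\ell_g^8$, Block $g\ge1$ needs
\[
O\big(B_gn_g^{-\gamma}m_g^2\big)=O\big(B_g/\ell_g^6\big)
\]
triples. Block $g-1$ supplies $\Omega(B_g/\ell_g^5)$ of them, which is enough because $\ell_g$ is large.

\subsubsection{Reliability}\label{sec:rel}
Assume $\mathcal G$. By induction over the disclosed bits, the strategy follows the reference run. Indeed, queried bits are correct, determined bits are correct by (a), and intermediate bits are correct because enough valid triples are available.

It remains to recover the candidates. Go through the calls to Algorithms~\ref{alg:open} and~\ref{alg:merge} in reverse order. The register created by a call is either the last one, which is queried, or an input of a later merge. Its value is therefore known when the call is reached. For a merge, this value and the queried digits give $Y$, hence $Y_1$ and $Y_2$. For an opening, $s$ is known and
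\[
Y=R_sY'+D-sR_0,
\]
which gives the $m$ triples that define $Y$. In both cases all inputs of the circuit are now known, and Lemma~\ref{lem:beaver} gives the triples used by its gates. The unused triples were queried. All final candidates are thus known, and $\widehat E=E$ by Lemma~\ref{lem:ref}.

\subsubsection{Number of queries}
Assume $\mathcal G$. Let $\Lambda$ be the number of queries made so far plus the sum of $\log M$ over the current registers. We bound the increase of $\Lambda$ in each operation.
\begin{itemize}
\item Block $0$ adds at most $dB_0$.
\item A determined bit $U$ adds $0\le\imath(U)$.
\item A fair bit $U$ has a value of probability at most $(1+\eta)/2$, so it adds $1\le\imath(U)+2\eta$.
\item A triple that is used by a gate, or queried in step 6, adds $2$.
\item Apart from its gates, the opening of $s$ adds
\begin{align*}
m+\log\Big\lceil\frac{2^{2m}}{R_s}\Big\rceil
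&\le2m+\log\frac{2^m(1+2^{-m})}{R_s}\\
&\le2m+\log\frac1{q_s}+\log\frac{1+2^{-m}}{1-2^{1-m}}\\
&\le2m+\imath(s)+\eta .
\end{align*}
We charge the term $2m$ to the $m$ triples that define $Y$.
\item Apart from its gates, a merge adds $0$ if $j=0$. Otherwise $M_1M_2/2^j>2^{2m-1}$, and it adds at most $\log(1+2^{1-2m})\le\eta$.
\item Step 7, after which the last register is dropped, adds less than $1$.
\end{itemize}
Every triple is charged $2$ at most once. By (b) and Lemma~\ref{lem:ref}, its candidate satisfies $\mu_J(X)\le1/4$, so the last sum in \eqref{eq:chain} covers these charges. The terms in $\eta$ total at most $\sum_g2dB_g\eta_g\le1$. The number $Q_g$ of queries made up to the end of Block $g$ therefore satisfies
\begin{equation}\label{eq:budget}
Q_g\le\sum_{j=0}^g\imath(E[j])+dB_0+2 .
\end{equation}
Taking $g=G$ gives the bound in Theorem~\ref{th:query}.

\subsubsection{Complexity}
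The parameter of each list is a rational number with $O(\ell)$ bits, so successive cancellation can be carried out exactly on numbers with $O(n\ell)$ bits. A disclosed form has weight $O(n)$. A wire of a circuit is an affine function of at most one disclosed form and $O(\ell^2)$ triples. Hence all weights, and the time spent per disclosed bit, are polynomial in $\ell$.

A block has $O(J+1)$ lists. Each takes $n$ sequential steps of $O(\ell^2)$ rounds, and the merges take $O(\ell^2\log B)$ rounds. There are $O(\log N)$ blocks, which gives the bound on the number of rounds.

Finally, every input leads to
\begin{equation}\label{eq:crude}
Q\le(d+1)N .
\end{equation}
Indeed, at most $dN$ bits are disclosed and there are at most $N/4$ triples. Each triple accounts for at most two queries as a gate or in step 6, and one more as an output digit. \hfill$\blacksquare$

\subsection{An extension to polynomially small error}
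For $\delta=N^{-a}$, Theorem~\ref{th:query} gives polylogarithmic redundancy, almost all of it spent in Block $0$. This block can instead be disclosed by a less reliable run of the same scheme, whose result is then verified. The average redundancy then has the same leading term as that of random queries with exhaustive search.

\begin{thm}\label{th:log}
Fix $a\ge1$. There is a randomized strategy that runs in nearly linear time and satisfies $\Prb[\widehat E\ne E]\le2N^{-a}$ and
\[
\Ex[Q]\le NH+a\log N+O\big((\log\log N)^c\big).
\]
Moreover, for fixed $\varepsilon\in(0,1)$ and large $N$, with probability at least $1-\varepsilon$ we have $\widehat E=E$ and
\[
Q\le NH+\sqrt{NV}\,\Phi^{-1}(1-\varepsilon)+O(\log N).
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:log}.
\end{proof}

\section{Model 2: Bell-Diagonal States}\label{sec:bell}

\subsection{Distillation model}
Alice and Bob share $\rho^{\otimes N}$, where $\rho=\sum_eP(e)\psi_e$ has rational eigenvalues and entropy $0<H<1$. They have no other entanglement. Since $H<1$, some label has probability above $1/2$, so $P$ is not uniform on its support. The number of output pairs may depend on the measurement outcomes and is known to both parties.

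\subsection{Polar coding scheme}
Fix $\theta\in(0,1/2]$ such that
\begin{equation}\label{eq:theta}
(H+\theta)(1+\theta)\le1-\theta .
\end{equation}
The protocol has three parts.
\begin{enumerate}
\item The parties distill a stock of $K_0\triangleq3B_0+2$ ebits from $N_0$ of their pairs, as specified in Section~\ref{sec:stock}.
\item Both parties run the strategy of Section~\ref{sec:scheme} on the labels of the other $N-N_0$ pairs. Each query uses one ebit of the stock, by Lemma~\ref{lem:breed}. At the end of Block $g$, Bob corrects its unreserved pairs with Pauli gates, and these pairs join the stock. The protocol halts if the stock runs out.
\item After back-substitution, Bob corrects the reserved pairs. The output consists of these pairs and the remaining stock.
\end{enumerate}

\begin{thm}\label{th:distill}
For all $N$ and $\delta\in(0,1/2]$, this Clifford protocol has nearly linear cost and uses $\log^{O(1)}(N/\delta)$ rounds of communication. There is a set of label sequences of probability at least $1-\delta$ such that, for every $e$ in this set, the output on input $\psi_e$ consists of $K$ perfect ebits, with
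\[
K\ge N-\imath(e)-O\big(\log^c(1/\delta)\big).
\]
\end{thm}
\begin{proof}
See Section~\ref{sec:distillproof}.
\end{proof}

\begin{cor}\label{cor:fixed}
For fixed $\varepsilon\in(0,1)$, a Clifford protocol of nearly linear cost distills
\[
N(1-H)+\sqrt{NV}\,\Phi^{-1}(\varepsilon)-O(\log^cN)
\]
ebits from $\rho^{\otimes N}$ with fidelity at least $1-\varepsilon$.
\end{cor}
\begin{proof}
Take $\delta=1/N$ and keep the stated number of pairs. By the Berry--Esseen theorem, $\imath(E)\le NH-\sqrt{NV}\,\Phi^{-1}(\varepsilon)+O(1)$ with probability at least $1-\varepsilon+1/N$.
\end{proof}

Sending halves of ebits through a Pauli channel produces a Bell-diagonal state. By teleportation, Corollary~\ref{cor:fixed} therefore also applies to quantum communication over Pauli channels with two-way classical assistance.

\subsection{Analysis of the scheme: proof of Theorem~\ref{th:distill}}\label{sec:distillproof}

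\subsubsection{Initial stock}\label{sec:stock}
Since $H<1$, hashing \cite{BDSW} provides a fixed stabilizer protocol on $O(1)$ pairs whose output pair has a nonzero label with probability at most $1/20$. The five-pair protocol of \cite{BDSW} corrects any single error, so it maps an error probability $x$ to at most $10x^2$. After $j$ levels of concatenation, the error probability is at most $2^{-2^j}$, and $O(5^j)$ pairs have been used. Choose the least $j$ with $2^j\ge\log(4K_0/\delta)$. Then all $K_0$ pairs are ebits except with probability $\delta/4$, and
\[
N_0=O\big(K_0\log^3(K_0/\delta)\big)=O\big(\log^c(1/\delta)\big).
\]
Success depends only on the labels of these $N_0$ pairs. If $N\le N_0$, the protocol outputs nothing and the theorem holds trivially.

\subsubsection{Availability of ebits}
By Hoeffding's inequality, $\imath(E[g])\le(H+\theta)B_g$ except with probability $e^{-\Omega(B_g)}\le\eta_g$. By \eqref{eq:param}, this holds for all blocks except with probability $\delta/4$. Assume this event, the event $\mathcal G$, and the success of the initial stock. By \eqref{eq:good}, all three hold with probability at least $1-\delta$.

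Let $S_g\triangleq B_0+\dots+B_g$ and $S_{-1}\triangleq0$, so that $S_g\le B_0+(1+\theta)S_{g-1}$. By \eqref{eq:budget} with $d=2$ and by \eqref{eq:theta},
\[
Q_g\le(H+\theta)S_g+2B_0+2\le K_0+(1-\theta)S_{g-1}.
\]
The right-hand side is at most the number of ebits placed in the stock before Block $g$ starts, so the stock does not run out.

The unreserved pairs of earlier blocks may safely be consumed. Their labels are known, and no later query involves them. Indeed, the queries of Block $g$ involve only its own labels, triples and register digits, and each register digit is a function of one triple, hence of reserved pairs.

\subsubsection{Yield and cost}
By Theorem~\ref{th:query}, all labels are recovered, so every output pair is an ebit. Their number is $K=K_0+N-N_0-Q$, and \eqref{eq:budget} gives the stated bound. By \eqref{eq:crude} there are $O(N)$ queries, each of weight $\log^{O(1)}(N/\delta)$. Lemma~\ref{lem:breed} then gives the cost. \hfill$\blacksquare$

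\section{Model 3: Dephased Pairs}\label{sec:deph}

\subsection{Distillation model}
Let $\rho=(1-p)\psi_{00}+p\psi_{01}$, where $\psi_{01}$ is the phase-flipped ebit and $p\in(0,1/2)$ is rational. We regard $E$ as a sequence of $N$ Bernoulli$(p)$ bits, so that $d=1$. The following converse, in the manner of \cite{Rains,TBR}, applies to protocols of any complexity.

\begin{prop}\label{prop:conv}
If an LOCC protocol maps $\rho^{\otimes N}$ to a state with fidelity $F$ to $k$ ebits, then for every $r\ge0$,
\[
F\le\Prb[N-\imath(E)>k-r]+2^{-r}.
\]
\end{prop}
\begin{proof}
Let $F(e)$ be the fidelity on input $\psi_e$, so that $F=\Ex[F(E)]$. The state $2^{-N}\sum_e\psi_e$ is separable, and a separable state has fidelity at most $2^{-k}$ to $k$ ebits \cite{Rains}. Hence $\sum_eF(e)\le2^{N-k}$. The sequences with $\imath(e)\ge N-k+r$ thus contribute at most $2^{-r}$ to $F$.
\end{proof}

For dephased pairs and fixed $\delta$, the variable yield of Theorem~\ref{th:distill} therefore matches the converse up to an additive constant, for all $k$ at once. At fixed length we obtain the following.

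\subsection{Polar coding scheme and analysis}

\begin{thm}\label{th:deph}
For fixed $\varepsilon\in(0,1)$, a Clifford protocol of polynomial cost distills
\[
N(1-H)+\sqrt{NV}\,\Phi^{-1}(\varepsilon)-O(\log N)
\]
ebits from $N$ dephased pairs with fidelity at least $1-\varepsilon$. No LOCC protocol with this fidelity distills more than $O(\log N)$ additional ebits.
\end{thm}
\begin{proof}
After both parties apply Hadamard gates, $\psi_E$ becomes the state $2^{-N/2}\sum_{x\in\F^N}|x\rangle|x+E\rangle$. To query a linear form $f$, each party measures the parity $f$ of its own qubits in the computational basis. The two outcomes sum to $f(E)$, and no ebit is needed.

Run the strategy of Theorem~\ref{th:log} with $a=1$ in this way. After $Q$ queries, the state is proportional to $\sum_{x\in\mathcal A}|x\rangle|x+E\rangle$, where $\mathcal A$ is the affine subspace defined by Alice's outcomes. It has dimension at least $N-Q$. Bob adds $\widehat E$ to his string. Both parties then apply the same circuit of NOT and CNOT gates, found by Gaussian elimination, that maps $\mathcal A$ onto a coordinate subspace. If $\widehat E=E$, they hold at least $N-Q$ ebits. The first claim follows from Theorem~\ref{th:log} and $\Phi^{-1}(1-\varepsilon)=-\Phi^{-1}(\varepsilon)$.

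The second claim follows from Proposition~\ref{prop:conv} with $r=\log N$ and the Berry--Esseen theorem.
\end{proof}

\section{Application to Information Reconciliation}\label{sec:qkd}
Suppose that Alice holds $x\in\F^N$ and Bob holds $x+E$, where $E$ is i.i.d.\ Bernoulli$(p)$ and $p\in(0,1/2)$ is rational. In Cascade \cite{BS}, Alice announces a parity of her string, Bob replies whether it matches his, and the replies determine the next parities. Each such exchange is one query, so Theorems~\ref{th:query} and~\ref{th:log} give the following.

\begin{cor}
A protocol of this type lets Bob recover $x$ in nearly linear time and, with probability at least $1-\delta$, is correct and has Alice announce at most $\imath(E)+O(\log^c(1/\delta))$ parities. For fixed $a\ge1$, another has error probability at most $2N^{-a}$ and announces $NH+(a+o(1))\log N$ parities on average.
\end{cor}

For comparison, when $x$ is uniform, every fixed-length one-way protocol with fixed error probability $\delta$ must send $NH+\sqrt{NV}\,\Phi^{-1}(1-\delta)-O(\log N)$ bits, whatever its complexity \cite{TMPE}.

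Bob also sends $Q$ bits. His replies and the choice of parities depend only on $E$ and on public randomness. Thus only Alice's $Q$ bits leak information about $x$ when $E$ is independent of $x$ and of the eavesdropper's data, or when the security analysis grants $E$ to the eavesdropper, as is done for Cascade in \cite{TL}.

\section{Conclusion}
With two-way communication, computational efficiency costs only a constant number of parity checks at any fixed failure probability. As a result, the hashing bound is attained with constant redundancy at nearly linear cost, and the optimal second-order yield of dephased pairs is attained in polynomial time. The schemes assume that the noise distribution is known, and their constants are far too large for practical use. They also rely on adaptivity, so they do not decide whether efficient one-way codes attain \eqref{eq:tbr}.

\appendices

\section{Proof of Lemma~\ref{lem:polar}}\label{app:polar}
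The argument follows \cite{AT,GX,HAU}. For a bit $X$ with side information $S$ and joint law $q$, define
\begin{align*}
Z&\triangleq2\sum_s\sqrt{q(0,s)q(1,s)},\\
T&\triangleq\sum_s|q(0,s)-q(1,s)| .
\end{align*}
Jensen's inequality gives $Z^2+T^2\le1$. Given two independent copies, the \emph{minus} source is $X_1+X_2$ with side information $(S_1,S_2)$. The \emph{plus} source is $X_2$ with side information $(S_1,S_2,X_1+X_2)$. For a uniform index $i$, the pair $(Z_i,T_i)$ results from $t$ independent and equiprobable choices between these two operations \cite{Arikan}.

By \cite[Prop.~1]{Arikan} and, for the lower bound, \cite[Lemma~16]{CBA},
\begin{equation}\label{eq:Z}
Z^+=Z^2,\qquad Z\sqrt{2-Z^2}\le Z^-\le2Z-Z^2 .
\end{equation}
Biases multiply under addition of independent bits, so $T^-=T^2$. Moreover,
\[
T^+=\sum_{x,s_1,s_2}\big|q(x,s_1)q(0,s_2)-q(x+1,s_1)q(1,s_2)\big|\le2T,
\]
where we use, for nonnegative numbers,
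\[
|y_1y_2-y_1'y_2'|\le|y_1-y_1'|\frac{y_2+y_2'}2+|y_2-y_2'|\frac{y_1+y_1'}2 .
\]

Let $f(z)\triangleq\sqrt{z(1-z)}$. For $z\in[0,1]$,
\[
1-z\sqrt{2-z^2}=\frac{(1-z^2)^2}{1+z\sqrt{2-z^2}}\le(1-z)(1-z^2).
\]
Together with \eqref{eq:Z}, this gives $\frac12(f(Z^+)+f(Z^-))\le\varphi(Z)f(Z)$, where
\[
\varphi(z)\triangleq\tfrac12\Big(\sqrt{z(1+z)}+\sqrt{(2-z)(1-z^2)}\Big).
\]
By the Cauchy--Schwarz inequality, $\varphi(z)^2\le1-(z^2-z^3)/2<1$ for $0<z<1$. Also $\varphi(0)=\varphi(1)=2^{-1/2}$. By continuity, $\max\varphi=2^{-4\alpha}$ for some $\alpha\in(0,1/8]$.

We have $\min(Z,T)\le2f(Z)$. This is immediate for $Z\le1/2$, and for $Z>1/2$ it follows from $T^2\le1-Z^2\le3Z(1-Z)$. Set $r\triangleq\lfloor\alpha t/2\rfloor$. After $t-r\ge t/2$ steps, $\Ex\min(Z,T)\le2^{-2\alpha t}$. Hence $\min(Z,T)\le2^{-\alpha t}$ except with probability $2^{-\alpha t}$.

Follow the smaller of the two parameters through the last $r$ steps. In each step it is squared with probability $1/2$ and at most doubled otherwise. If $k$ of these steps are squarings, its final value is at most $2^{-2^k(\alpha t-r)}$. By Hoeffding's inequality, $k\ge r/4$ except with probability $e^{-r/8}$. For large $t$, the final value is then at most $2^{-n^{\alpha/10}}$. The lemma follows with $\beta\triangleq\alpha/10$ and $\gamma\triangleq\alpha/16$, and small values of $t$ are absorbed in $C_0$. \hfill$\blacksquare$

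\section{Proof of Theorem~\ref{th:log}}\label{app:log}
Let $N$ be large. The \emph{main run} is the scheme with $\delta=N^{-a}$, so that $B_0=\Theta(\log^{4\kappa}N)$. We precede it with a \emph{preamble}, which is the scheme with $\delta'\triangleq B_0^{-2}$. Primes denote the parameters of the preamble. In particular, $B_0'=O((\log\log N)^c)$.

\subsubsection{Preamble}
Let $G'$ be the first index with $B'_{G'}\ge B_0$. Blocks $0,\dots,G'-1$ of the preamble use $O(B_0)$ symbols, which are withheld from the main run. Its last block is Block $0$ of the main run. There we execute steps 1--5 of Algorithm~\ref{alg:block} as the main run prescribes, but we disclose the lists with the parameters and triples of the preamble. The resulting triples are kept for Block $1$ of the main run. The preamble ends with steps 6 and 7 and back-substitution.

This last block has at most $dB_0$ disclosed bits, in $O(\log\log N)=O(\ell'_{G'})$ lists. The analysis of Section~\ref{sec:analysis} therefore applies. There is an event $\mathcal G'$ of probability at least $1-\delta'$, depending on $O(B_0)$ symbols, on which the preamble is correct. On $\mathcal G'$, its number of queries exceeds the information content of the withheld symbols and of the lists of Block $0$ by at most $dB_0'+2$. On every input it makes $O(B_0)$ queries, by the count in \eqref{eq:crude}.

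\subsubsection{Verification}
The preamble claims values for the withheld symbols and for the forms listed in Block $0$. Query $\lceil a\log N\rceil$ independent and uniformly random linear combinations of these bits and forms. If all answers agree with the claims, continue with Block $1$ of the main run. Otherwise, or if the preamble has halted, query the withheld symbols directly and start the main run from its Block $0$.

If some claim is false, the test is passed with probability at most $N^{-a}$. If all claims are true, Block $0$ has followed its reference run, because each list is determined by the values of the earlier lists.

\subsubsection{Number of queries}
Outside an event of probability at most $2N^{-a}$, the event $\mathcal G$ of the main run holds and no false claim is accepted. Then $\widehat E=E$ and $Q\le\imath(E)+O(B_0)$. If $\mathcal G'$ also holds, the term $dB_0$ in \eqref{eq:budget} is replaced by the cost of the preamble and of the test. By \eqref{eq:chain},
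\[
Q\le\imath(E)+\Delta,\qquad\Delta\triangleq a\log N+O\big((\log\log N)^c\big).
\]
Since $Q=O(N)$ on every input,
\[
\Ex[Q]\le NH+\Delta+O(B_0\delta')+O(N^{1-a}),
\]
which is the first bound.

For the second bound, let $\tau\triangleq NH+\sqrt{NV}\,\Phi^{-1}(1-\varepsilon)+C$ for a constant $C$. The probability that $\widehat E\ne E$ or $Q>\tau+\Delta$ is at most
\begin{multline*}
2N^{-a}+\Prb[\imath(E)>\tau]\\
+\Prb\big[\mathcal G'\text{ fails},\ \tau-O(B_0)<\imath(E)\le\tau\big].
\end{multline*}
Condition on the symbols that determine $\mathcal G'$ and apply the Berry--Esseen theorem to the others. The last term is then $O(\delta'B_0/\sqrt N)=O(1/\sqrt N)$. The middle term is at most $\varepsilon-\Omega(C/\sqrt N)+O(1/\sqrt N)$. For large enough $C$, the sum is at most $\varepsilon$. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{BBPSSW} C. H. Bennett, G. Brassard, S. Popescu, B. Schumacher, J. A. Smolin, and W. K. Wootters, ``Purification of noisy entanglement and faithful teleportation via noisy channels,'' \emph{Phys. Rev. Lett.}, vol. 76, p. 722, 1996.
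\bibitem{BDSW} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, ``Mixed-state entanglement and quantum error correction,'' \emph{Phys. Rev. A}, vol. 54, p. 3824, 1996.
\bibitem{Rains} E. M. Rains, ``Bound on distillable entanglement,'' \emph{Phys. Rev. A}, vol. 60, p. 179, 1999.
\bibitem{TBR} M. Tomamichel, M. Berta, and J. M. Renes, ``Quantum coding with finite resources,'' \emph{Nat. Commun.}, vol. 7, 11419, 2016.
\bibitem{RDR} J. M. Renes, F. Dupuis, and R. Renner, ``Efficient polar coding of quantum information,'' \emph{Phys. Rev. Lett.}, vol. 109, 050504, 2012.
\bibitem{RSDR} J. M. Renes, D. Sutter, F. Dupuis, and R. Renner, ``Efficient quantum polar codes requiring no preshared entanglement,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 11, 2015.
\bibitem{URTL} T. Utsumi, J. Rizzo, R. Takagi, and L. Leone, ``Computational entanglement distillation beyond pure states: efficient protocols and fundamental limitations,'' arXiv:2610.06787, 2026.
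\bibitem{MPPR} A. Mandal, C. Piveteau, H. D. Pfister, and J. M. Renes, ``Efficient capacity-achieving entanglement generation with application to pure-loss bosonic channels,'' arXiv:2610.03674, 2026.
\bibitem{GX} V. Guruswami and P. Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 1, 2015.
\bibitem{HAU} S. H. Hassani, K. Alishahi, and R. Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 10, 2014.
\bibitem{GRY} V. Guruswami, A. Riazanov, and M. Ye, ``Ar{\i}kan meets Shannon: Polar codes with near-optimal convergence to channel capacity,'' in \emph{Proc. STOC}, 2020.
\bibitem{WD} H.-P. Wang and I. Duursma, ``Polar codes' simplicity, random codes' durability,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 3, 2021.
\bibitem{Beaver} D. Beaver, ``Efficient multiparty protocols using circuit randomization,'' in \emph{Proc. CRYPTO}, 1991.
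\bibitem{CK} C. Cr\'epeau and J. Kilian, ``Achieving oblivious transfer using weakened security assumptions,'' in \emph{Proc. FOCS}, 1988.
\bibitem{Maurer} U. M. Maurer, ``Secret key agreement by public discussion from common information,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, no. 3, 1993.
\bibitem{FH} B. J. Frey and G. E. Hinton, ``Efficient stochastic source coding and an application to a Bayesian network source model,'' \emph{Comput. J.}, vol. 40, 1997.
\bibitem{Duda} J. Duda, ``Asymmetric numeral systems: Entropy coding combining speed of Huffman coding with compression rate of arithmetic coding,'' arXiv:1311.2540, 2013.
\bibitem{Arikan} E. Ar{\i}kan, ``Source polarization,'' in \emph{Proc. ISIT}, 2010.
\bibitem{CBA} R. A. Chou, M. R. Bloch, and E. Abbe, ``Polar coding for secret-key generation,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 11, 2015.
\bibitem{VV} K. G. H. Vollbrecht and F. Verstraete, ``Interpolation of recurrence and hashing entanglement distillation protocols,'' \emph{Phys. Rev. A}, vol. 71, 062325, 2005.
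\bibitem{HDD} E. Hostens, J. Dehaene, and B. De Moor, ``Asymptotic adaptive bipartite entanglement distillation protocol,'' \emph{Phys. Rev. A}, vol. 73, 062337, 2006.
\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Feedback in the non-asymptotic regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 8, 2011.
\bibitem{BS} G. Brassard and L. Salvail, ``Secret-key reconciliation by public discussion,'' in \emph{Proc. EUROCRYPT}, 1993.
\bibitem{TMPE} M. Tomamichel, J. Martinez-Mateo, C. Pacher, and D. Elkouss, ``Fundamental finite key limits for one-way information reconciliation in quantum key distribution,'' \emph{Quantum Inf. Process.}, vol. 16, 280, 2017.
\bibitem{TL} D. Tupkary and N. L\"utkenhaus, ``Using Cascade in quantum key distribution,'' \emph{Phys. Rev. Applied}, vol. 20, 064040, 2023.
\bibitem{AT} E. Ar{\i}kan and E. Telatar, ``On the rate of channel polarization,'' in \emph{Proc. ISIT}, 2009.
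\end{thebibliography}
\end{document}
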